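# The smallest log canonical thresholds and α-invariants of projective hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{N+1}$ be a smooth complex hypersurface of degree $d\ge N+1$, with $N\ge3$. Cheltsov and Park proved that its hyperplane sections have log canonical threshold at least $N/d$, and equality is known to characterize generalized Eckardt points. We determine the $\lfloor N/2\rfloor+2$ smallest possible thresholds, describe the sections attaining them, and show that these numbers are also the smallest values of the α-invariant. In particular, if $X$ has no generalized Eckardt point, then $\alpha(X)\ge \frac Nd+\frac{d-2}{d(d-1)^2}$. This bound is sharp for every such $N$ and $d$.

## 1. Introduction

We work over $\mathbb C$. For a smooth hypersurface $X\subset\mathbb P^{N+1}$ of degree $d$, put
$$
\alpha(X)=\inf\{\operatorname{lct}(X,D): 0\le D\sim_{\mathbb Q}\mathcal O_X(1)\},\qquad
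\alpha_1(X)=\min_{H\in|\mathcal O_X(1)|}\operatorname{lct}(X,H).
$$
When $d=N+1$, these are Tian's α-invariant and the total log canonical threshold of [CP]. A *generalized Eckardt point* is the vertex of a hyperplane section that is a cone over a smooth hypersurface in $\mathbb P^{N-1}$.

### Previous results

Cheltsov and Park [CP] proved that $\alpha_1(X)\ge\min\{1,N/d\}$. For $d=N+1$, assuming the log minimal model program, they showed that equality holds exactly when $X$ has a generalized Eckardt point. Cheltsov [C1] proved the same lower bound for $\alpha(X)$. In particular $\alpha(X)=1$ when $d\le N$.

Ein and Mustață [EM], and de Fernex, Ein and Mustață [dFEM], made the equality statement unconditional and generalized it. If $H\subset\mathbb P^N$ has degree $d$ and its singular locus has codimension $r<d$ in $\mathbb P^N$, then $\operatorname{lct}(\mathbb P^N,H)\ge r/d$. Equality holds exactly for cones over smooth hypersurfaces in $\mathbb P^{r-1}$.

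To my knowledge, the values following the minimum were known only in two settings.

* Cheltsov [C2] found the five smallest thresholds of reduced plane curves and the five smallest α-invariants of smooth surfaces in $\mathbb P^3$. See [V] and [Pa] for further results on curves.
* The values of $\alpha_1$ for quartic threefolds are listed by Cheltsov, Park and Won [CPW], using the classification of singularities of normal quartic surfaces. The list begins $\frac34,\frac{29}{36},\frac{22}{27}$.

### New results

Fix $d\ge4$ and define
$$
\varepsilon_k=\frac1d\left(1-\frac1{(1-d)^k}\right),\qquad \Phi(x)=\frac{d-2+x}{(d-1)^2}.
$$
Then $\varepsilon_{k+2}=\Phi(\varepsilon_k)$. The first terms are
$$
\varepsilon_0=0,\quad \varepsilon_1=\frac1{d-1},\quad \varepsilon_2=\frac{d-2}{(d-1)^2},\quad \varepsilon_3=\frac{d^2-3d+3}{(d-1)^3},
$$
and
$$
\varepsilon_0<\varepsilon_2<\varepsilon_4<\dots<\frac1d<\dots<\varepsilon_5<\varepsilon_3<\varepsilon_1 .
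$$
For $r\ge1$, let $\kappa(r)$ be the largest odd integer not exceeding $r$, and put
$$
\mathcal E_r=\{\varepsilon_0,\varepsilon_2,\dots,\varepsilon_{2\lfloor r/2\rfloor},\ \varepsilon_{\kappa(r)}\}.
$$

**Theorem A.** *Let $N\ge3$ and $d\ge N+1$, and consider smooth hypersurfaces $X\subset\mathbb P^{N+1}$ of degree $d$.*

1. *Every such $X$ satisfies $\alpha(X)\ge\min\{\alpha_1(X),\ \frac Nd+\frac1{Nd}\}$.*
2. *The $\lfloor N/2\rfloor+2$ smallest values taken by $\alpha(X)$ are exactly the numbers $(N+\varepsilon)/d$ with $\varepsilon\in\mathcal E_N$. The same holds for $\alpha_1(X)$.*
3. *If $X$ has no generalized Eckardt point, then*
$$
\alpha(X)\ \ge\ \frac Nd+\frac{d-2}{d(d-1)^2},
$$
*and equality occurs for every such $N$ and $d$.*

For the hypersurfaces of degree $n\geq 4$ in $\mathbb P^n$ studied in [CP], the sharp bound in the absence of Eckardt points is therefore $\frac{n-1}n+\frac{n-2}{n(n-1)^2}$. A general quartic threefold has $\alpha_1=1$ by [CPW], so part 1 also improves the bound $\alpha\ge\frac79$ proved there to $\alpha\ge\frac56$.

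The next theorem refines the result of [EM] and [dFEM] for arbitrary hypersurfaces. Nonreduced points count as singular.

**Theorem B.** *Let $1\le r\le N$ and $d\ge\max\{4,r+1\}$. Consider hypersurfaces $H\subset\mathbb P^N$ of degree $d$ whose singular locus has codimension $r$ in $\mathbb P^N$. The $\lfloor r/2\rfloor+2$ smallest values of $\operatorname{lct}(\mathbb P^N,H)$ are exactly the numbers $(r+\varepsilon)/d$ with $\varepsilon\in\mathcal E_r$.*

Both theorems rest on a structure theorem that lowers the dimension by two.

**Theorem C.** *Let $N\ge3$ and $d\ge N+1$. Let $H\subset\mathbb P^N$ be a hypersurface of degree $d$ with finitely many singular points. Suppose that $\operatorname{lct}_p(\mathbb P^N,H)=(N+\varepsilon)/d$ with $\varepsilon\le\varepsilon_3$. Then one of the following holds.*

1. *$\varepsilon=0$, and $H$ is a cone with vertex $p$ over a smooth hypersurface.*
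2. *In suitable coordinates, $p=[1:0:\dots:0]$ and*
$$
H=\{x_0x_1^{d-1}+g(x_1,\dots,x_N)=0\},
$$
*where $\{g=0\}\subset\mathbb P^{N-1}$ is smooth. The hypersurface $H'=\{g(0,x_2,\dots,x_N)=0\}\subset\mathbb P^{N-2}$ has finitely many singular points. If $\operatorname{lct}(\mathbb P^{N-2},H')=(N-2+\varepsilon')/d$, then $\varepsilon=\Phi(\varepsilon')$.*

*Conversely, every hypersurface of the form in 2 with $\varepsilon'\le\varepsilon_1$ has threshold $(N+\Phi(\varepsilon'))/d$ at $p$.*

The combination of vanishing theorems, projections and Pukhlikov's multiplicity bound in Lemmas 1 and 2 follows [CP], [C1] and [Pu]. The main new step concerns a valuation $v$ computing a small threshold of $f=\sum f_j$, with $f_j$ homogeneous of degree $j$. Global estimates force the ratios $v(f_j)/j$ to be close to each other. An inequality involving the Euler vector field then rules out cancellation among the $f_j$. This reduces the problem to a pair on $\mathbb P^{N-1}$.

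## 2. Conventions and quoted results

Valuations are positive rational multiples of divisorial valuations, and $A(v)$ denotes the log discrepancy on the smooth variety under consideration. We use the following facts, where $V$ is smooth and $B$ is an effective $\mathbb Q$-divisor. For (F1)–(F5), see [K] and [L, Chapter 9].

**(F1)** A convex combination of log canonical (lc) divisors is lc. It is klt if a klt divisor occurs with positive weight.

**(F2)** If $\operatorname{mult}_pB\le1$, then $(V,B)$ is lc at $p$. If $\operatorname{mult}_pB<1$, it is klt at $p$.

**(F3)** (Inversion of adjunction.) Let $S\not\subset\operatorname{Supp}B$ be a smooth prime divisor and $p\in S$. Then $(V,S+B)$ is lc at $p$ if and only if $(S,B|_S)$ is.

**(F4)** (Nadel vanishing.) On $\mathbb P^m$, the multiplier ideal satisfies $H^1(\mathcal J(B)\otimes\mathcal O(k))=0$ for integers $k>\deg B-m-1$.

**(F5)** A polynomial of weighted degree $1$ for positive weights $w_i$, with an isolated singularity at the origin, has threshold $\min\{1,\sum w_i\}$ there.

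**(F6)** If $Z$ is a nonzero effective divisor on a smooth prime divisor $S\subset V$, then the subscheme $Z\subset V$ satisfies $\operatorname{lct}(V,Z)=1+\operatorname{lct}(S,Z)$. This follows from Mustață's jet formula $\operatorname{lct}(V,Z)=\dim V-\sup_j\dim Z_j/(j+1)$ [M]. In particular, a hyperplane section of a smooth hypersurface has the same threshold in the hypersurface and in the hyperplane.

**(F7)** (Pukhlikov; see [Pu, Proposition 5], and [KSC, Lemma 5.36] for surfaces.) If $X$ is a smooth projective hypersurface and $0\le D\sim_{\mathbb Q}\mathcal O_X(1)$, then $\operatorname{mult}_xD\le1$ for all but finitely many $x\in X$. In particular, hyperplane sections have finitely many singular points.

**(F8)** (Cheltsov [C2].) The three smallest thresholds of reduced plane curves of degree $d\ge4$ are $\frac2d$, $\frac{2d-3}{(d-1)^2}$ and $\frac{2d-1}{d(d-1)}$. These are the numbers $(2+\varepsilon)/d$ with $\varepsilon\in\mathcal E_2$.

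We also need two numerical inequalities. For $0\le\varepsilon\le\varepsilon_3$,
$$
(2d-1)\varepsilon<2, \tag{1}
$$
$$
(d-1)^2\varepsilon-(d-2)<\tfrac32\varepsilon. \tag{2}
$$
Both are linear in $\varepsilon$ and clear at $0$. At $\varepsilon_3$, inequality (1) is equivalent to $d^2-3d+1>0$. The left side of (2) at $\varepsilon_3$ is $\frac1{d-1}\le\frac3{2d}<\frac32\varepsilon_3$.

## 3. Global estimates

**Lemma 1.** *Let $B$ be an effective $\mathbb Q$-divisor on $\mathbb P^m$.*

*(a) If $p$ is an isolated point of the non-klt locus, then $\deg B\ge m$. If moreover $\deg B<m+1$, then $\mathcal J(B)_p=\mathfrak m_p$.*

*(b) If $\deg B\le m$ and $(\mathbb P^m,B)$ is lc outside a finite set, then it is lc.*

*Proof.* In (a), the point $p$ supports a connected component of the scheme defined by $\mathcal J(B)$. By (F4), the map $H^0(\mathcal O(k))\to\mathcal O_p/\mathcal J(B)_p$ is surjective for $k>\deg B-m-1$. Taking $k=-1$ and $k=0$ gives the two assertions. For (b), apply (a) to $\lambda B$ for every rational $0<\lambda<1$. ∎

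**Lemma 2.** *Let $X\subset\mathbb P^{m+1}$ be a smooth hypersurface of degree $d\ge m+1\ge2$, and let $0\le D\sim_{\mathbb Q}\mathcal O_X(1)$. Then $(X,\frac md D)$ is lc. Moreover, every valuation $v$ centered at a closed point $p$ satisfies*
$$
A(v)+v(\mathfrak m_p)\ge\frac{m+1}d\,v(D).
$$

*Proof.* Let $0<\beta<(m+1)/d$ be rational, and suppose that $(X,\beta D)$ is not klt at $p$. Since $\beta<1$, (F2) and (F7) show that $p$ is an isolated non-klt point.

A general line through $p$ is transverse to $X$ at $p$ and meets $\operatorname{Supp}D$ only at $p$. Project from a point of this line outside $X$. The resulting finite morphism $\pi:X\to\mathbb P^m$ is étale at $p$. It identifies the analytic germ of $(X,D)$ at $p$ with that of $(\mathbb P^m,\pi_*D)$ at $\pi(p)$. As $\deg\pi_*D=d$, Lemma 1 gives $\beta\ge m/d$ and $\mathcal J(\beta D)_p=\mathfrak m_p$.

This proves the first assertion. It also shows that $\mathcal J(\beta D)_p\supseteq\mathfrak m_p$ for every $p$ and every $\beta<(m+1)/d$. Hence $A(v)+v(\mathfrak m_p)>\beta v(D)$ for all such $\beta$. ∎

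**Lemma 3.** *Let $m\ge2$, let $Y\subset\mathbb P^m$ be a smooth hypersurface of degree $d\ge m$, and put $a=(m-1)/d$. Let $\Delta$ be an effective $\mathbb Q$-divisor of degree $1$ with $Y\not\subset\operatorname{Supp}\Delta$. For rational $s,t\ge0$, the pair $(\mathbb P^m,sY+t\Delta)$ is lc if*
$$
s\le1,\qquad t\le1,\qquad s+t\le1+a .
$$
*It is klt if these three inequalities are strict.*

*Proof.* By (F1), it suffices to show that $Y+a\Delta$ and $aY+\Delta$ are lc. Both are lc away from $Y$ by (F2). The first is lc along $Y$ by Lemma 2 and (F3).

By (F7), (F2) and (F3), the divisor $Y+\Delta$ is lc outside a finite set. Hence so is $aY+\Delta$. The latter has degree $m$, so Lemma 1(b) applies. ∎

The next lemma is a special case of the bound in [EM].

**Lemma 4.** *If $R\subset\mathbb P^m$ is a prime divisor of degree $e\ge2$, then $(\mathbb P^m,\frac2eR)$ is lc.*

*Proof.* A general plane $\Lambda$ through a given point meets $R$ in a reduced curve. By Lemma 1(b), the pair $(\Lambda,\frac2eR|_\Lambda)$ is lc. Apply (F3) along a flag of linear subspaces containing $\Lambda$. ∎

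## 4. Cones and the Euler vector field

The blow-up of $\mathbb A^N$ at the origin is the total space of $\mathcal O_{\mathbb P^{N-1}}(-1)$. Let $\sigma:W\to\mathbb P^{N-1}$ be a projective birational morphism with $W$ smooth. Let $\rho:Z\to W$ be the pullback of this line bundle, with zero section $\Sigma_0$. Then $Z\to\mathbb A^N$ is proper and birational. For every nonzero form $h$,
$$
K_{Z/\mathbb A^N}=(N-1)\Sigma_0+\rho^*K_{W/\mathbb P^{N-1}},\qquad
\operatorname{div}_Z h=(\deg h)\Sigma_0+\rho^*\sigma^*\operatorname{div}_{\mathbb P^{N-1}}h. \tag{3}
$$

**Lemma 5.** *(a) Let $B$ be an effective $\mathbb Q$-divisor of degree at most $N$ on $\mathbb P^{N-1}$, and let $\widehat B$ be its affine cone. If $B$ is lc, then so is $\widehat B$. If $B$ is klt, then any valuation with $A(v)\le v(\widehat B)$ is a multiple of $\operatorname{ord}_0$.*

*(b) Given a valuation $u'$ on $\mathbb P^{N-1}$ and a rational $b>0$, there is a valuation $u$ centered at $0\in\mathbb A^N$ such that*
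$$
A(u)=A(u')+Nb,\qquad u(h)=u'(\operatorname{div}h)+b\deg h
$$
*for all nonzero forms $h$.*

*Proof.* For (a), take $\sigma$ to be a log resolution of $B$. By (3), the crepant pullback of $\widehat B$ has simple normal crossing support. The coefficient of $\Sigma_0$ is $\deg B-N+1\le1$. The other coefficients are those of the crepant pullback of $B$ to $W$. Both assertions follow.

For (b), write $u'=\lambda\operatorname{ord}_E$ with $E$ a prime divisor on some $W$. Take the monomial valuation with weight $\lambda$ on $\rho^{-1}(E)$ and weight $b$ on $\Sigma_0$, and use (3). ∎

**Lemma 6.** *Let $f=\sum_{j\ge1}f_j$ be a nonzero polynomial on $\mathbb A^N$, with $f_j$ homogeneous of degree $j$. Let $\xi=\sum x_i\,\partial/\partial x_i$. Every valuation $v$ centered at the origin satisfies*
$$
A(v)\ \ge\ \operatorname{lct}_0(f)\cdot\min_jv(f_j)\ +\ v(f)-v(\xi f).
$$

*Proof.* Take $\sigma$ to be a log resolution of the product of the nonzero $f_j$. Let $\Sigma\subset Z$ be the reduced simple normal crossing divisor consisting of $\Sigma_0$ and the preimages of the total transform and of the exceptional divisors. By (3), each nonzero $f_j$ is locally a unit times a monomial in the equations of the components of $\Sigma$. The field $\xi$ lifts to the generator of fibrewise scaling on $Z$, so it is tangent to every component of $\Sigma$.

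Let $u$ be the monomial valuation on $(Z,\Sigma)$, along the stratum containing the center of $v$, that takes the same values as $v$ on the components of $\Sigma$. It is centered at the origin of $\mathbb A^N$, and $u(f_j)=v(f_j)$ for all $j$. Therefore
$$
A(u)\ge\operatorname{lct}_0(f)\,u(f)\ge\operatorname{lct}_0(f)\min_jv(f_j).
$$
Since $A(u)=v(K_{Z/\mathbb A^N}+\Sigma)$, we also have $A(v)=A(u)+A_{(Z,\Sigma)}(v)$. It remains to prove
$$
A_{(Z,\Sigma)}(v)\ge v(f)-v(\xi f).
$$

By scaling, assume $v=\operatorname{ord}_E$, where $E$ lies on a smooth model $\psi:Z'\to Z$. Let $\mathcal O$ be the local ring of $Z'$ at the generic point of $E$, and let $y$ be a uniformizer. At this point,
$$
\psi^*\Omega^1_Z(\log\Sigma)\subset\Omega^1_{Z'}(\log E)
$$
is an inclusion of free $\mathcal O$-modules of rank $N$. Its determinant vanishes to order $b=A_{(Z,\Sigma)}(v)$.

The form $\mathrm df/f$ lies in the larger module. By Cramer's rule, $y^b\,\mathrm df/f$ lies in the smaller one. Pairing it with the logarithmic field $\xi$ gives $y^b\,\xi f/f\in\mathcal O$, which is the required inequality. ∎

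## 5. A pair on $\mathbb P^{N-1}$

**Proposition 7.** *Let $N\ge3$, $d\ge N+1$, and let $\varepsilon\in[0,\varepsilon_3]$ be rational. Put $s=\frac{N+\varepsilon}d-\varepsilon$. Let $Y\subset\mathbb P^{N-1}$ be a smooth hypersurface of degree $d$, and let $G$ be an effective integral divisor of degree $d-1$. If $(\mathbb P^{N-1},sY+\varepsilon G)$ is not klt, then $G=(d-1)L$ for a hyperplane $L$.*

*Proof.* Put $t=(d-1)\varepsilon$, $a=(N-2)/d$ and $\delta=s+t-1-a$. We have $t<1$ and $0<s<1-\varepsilon$. Since $1-a\ge3/d$, inequality (2) gives
$$
\delta=\frac{(d-1)^2\varepsilon-(d-2)}d<\frac{\varepsilon(1-a)}2. \tag{4}
$$
As $Y$ is irreducible of degree $d$, it is not a component of $G$.

Let $q$ be a non-klt point. Then $q\in Y$ by (F2), because $\deg(\varepsilon G)=t<1$. Let $L$ be the tangent hyperplane to $Y$ at $q$. Suppose that $L$ has coefficient $k\le d-2$ in $G$. Write $G=kL+(d-1-k)\Delta$, where $\Delta$ is effective of degree $1$. With $\lambda=k/(d-2)$,
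$$
\varepsilon G=\lambda\bigl((t-\varepsilon)L+\varepsilon\Delta\bigr)+(1-\lambda)\,t\Delta .
$$
The divisor $\Delta$ is a convex combination of divisors $\Gamma=R/\deg R$, where $R\ne L$ is a prime component of $G$. By (F1), we reach a contradiction once we show that
$$
B_\eta=sY+(t-\eta)L+\eta\Gamma
$$
is klt at $q$ for every such $\Gamma$ and for $\eta\in\{\varepsilon,t\}$.

*Case 1: $\deg R=1$.* Since $R\neq L$, the divisor $Y+\Gamma$ has simple normal crossings at $q$. We have
$$
B_\eta\le\eta(Y+\Gamma)+(1-\eta)(s'Y+t'L),\qquad
s'=\max\Bigl\{0,\frac{s-\eta}{1-\eta}\Bigr\},\quad t'=\frac{t-\eta}{1-\eta}.
$$
Here $s',t'<1$. The inequality $s'+t'<1+a$ is clear if $s'=0$. Otherwise it is equivalent to $\delta<\eta(1-a)$, which follows from (4). So $s'Y+t'L$ is klt by Lemma 3, and $B_\eta$ is klt at $q$.

*Case 2: $\deg R\ge2$ and $\eta=\varepsilon$.* By Lemma 4, $2\Gamma$ is lc. We have
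$$
B_\varepsilon=\frac\varepsilon2(2\Gamma)+\Bigl(1-\frac\varepsilon2\Bigr)(s'Y+t'L),\qquad
s'=\frac s{1-\varepsilon/2},\quad t'=\frac{t-\varepsilon}{1-\varepsilon/2}.
$$
Again $s',t'<1$, and $s'+t'<1+a$ is equivalent to (4). Lemma 3 and (F1) show that $B_\varepsilon$ is klt.

*Case 3: $\deg R\ge2$ and $\eta=t$.* By (4) and $1-s>\varepsilon$,
$$
sa+2(1-s)-t=(1-s)(1-a)-\delta>0 .
$$
Hence $B_t\le s(Y+a\Gamma)+(1-s)\,b\Gamma$ for some rational $0\le b<2$. The divisor $Y+a\Gamma$ is lc by Lemma 3, and $b\Gamma$ is klt by Lemma 4. So $B_t$ is klt. ∎

## 6. Proof of Theorem C

Put $c=(N+\varepsilon)/d<1$. The non-klt locus of $(\mathbb P^N,cH)$ lies in the finite set $\operatorname{Sing}H$. Hence $\varepsilon\ge0$ by Lemma 1.

Choose coordinates such that $p=[1:0:\dots:0]$ and $Y=H\cap\{x_0=0\}$ is smooth. In the chart $x_0=1$, write the equation of $H$ as $f=f_1+\dots+f_d$, so that $Y=\{f_d=0\}$. Choose a valuation $v$ computing the threshold at $p$. It is centered at $p$, and we normalize it by
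$$
v(f)=1,\qquad A(v)=c .
$$
Put $w=v(\mathfrak m_p)$.

**Step 1: bounds on $v(f_j)$.** For rational $0<\beta<(N+1)/d\le1$, the pair $(\mathbb P^N,\beta H)$ is klt outside a finite set. Lemma 1 gives $\mathcal J(\beta H)_p\supseteq\mathfrak m_p$, so $c+w>\beta$. Therefore
$$
dw\ge1-\varepsilon. \tag{5}
$$

Put $t_0=\frac{d-2}{d-1}$ and $s_0=\frac{N-t_0}d$. Then $s_0,t_0\in(0,1)$ and $s_0+t_0=1+\frac{N-2}d$. For $j\le d-1$ with $f_j\ne0$, consider the divisor
$$
s_0H+\frac{t_0}j\operatorname{div}f_j
$$
on $\mathbb P^N$. Its restriction to $\{x_0=0\}$ is lc by Lemma 3. By (F3), its non-lc locus misses that hyperplane and is therefore finite. The divisor has degree $N$, so it is lc by Lemma 1(b).

Evaluating $v$ gives $c\ge s_0+t_0v(f_j)/j$. That is,
$$
v(f_j)\le j\tau\quad(j\le d-1,\ f_j\neq0),\qquad\text{where }\ \tau=\frac{d-2+(d-1)\varepsilon}{d(d-2)}. \tag{6}
$$
By (1) and (5),
$$
(d-2)\tau<1-\varepsilon\le\min\{1,dw\}. \tag{7}
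$$

**Step 2: $v(f_j)\ge1$ for every $j$.** Suppose that $\mu=\min_jv(f_j)<1$. Since $v(f)=1$, the minimum is attained at least twice.

If it is attained at $i<j$, then $jw\le\mu\le i\tau$. By (7), this gives $i/j>(d-2)/d$. Since $j\le d$, we must have $j=i+1$. So the minimum is attained at exactly two consecutive indices $i$ and $i+1$.

In the sum
$$
\xi f-if=\sum_j(j-i)f_j,
$$
the term $f_{i+1}$ is the only one of smallest value. Hence $v(\xi f-if)=\mu$. Since $v(f)>\mu$, it follows that $v(\xi f)=\mu$. Lemma 6 now gives
$$
c\ge c\mu+1-\mu ,
$$
that is, $(1-c)(1-\mu)\le0$. This is a contradiction.

**Step 3: the equation of $H$.** If $j\le d-2$ and $f_j\ne0$, then $v(f_j)<1$ by (6) and (7), contrary to Step 2. Hence $f=f_{d-1}+f_d$. If $f_{d-1}=0$, then $H$ is the cone over $Y$, and $c=N/d$ by (F5). This is case 1 of the theorem.

Assume $f_{d-1}\ne0$. On $\mathbb P^{N-1}$, put
$$
G=\operatorname{div}f_{d-1},\qquad s=c-\varepsilon,\qquad B=sY+\varepsilon G.
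$$
Then $\deg B=cd-\varepsilon=N$. By Step 2, $v(\widehat B)\ge s+\varepsilon=A(v)$.

If $B$ were klt, Lemma 5(a) would make $v$ a multiple of $\operatorname{ord}_p$. This would give $c=N/(d-1)$, and hence $\varepsilon=N/(d-1)>\varepsilon_3$. So $B$ is not klt. By Proposition 7, $G=(d-1)L$ for a hyperplane $L$.

After a linear change of $x_1,\dots,x_N$, we have $f=x_1^{d-1}+g$ with $g=f_d$. The hypersurface $H'=Y\cap L$ has finitely many singular points by (F7).

**Step 4: the recursion.** Put $c'=\operatorname{lct}(L,H')=(N-2+\varepsilon')/d\le1$. By (F6),
$$
\operatorname{lct}(Y,H')=c',\qquad \operatorname{lct}(\mathbb P^{N-1},H')=1+c'.
$$
By (F3), both $Y+c'L$ and $c'Y+L$ are lc. On the other hand, $B=sY+tL$ is not klt, where $t=(d-1)\varepsilon$ and $s,t<1$. So (F1) forces $s+t\ge1+c'$. Since $s+t=(N+(d-1)^2\varepsilon)/d$, this says that $\varepsilon\ge\Phi(\varepsilon')$.

For the reverse inequality, take a valuation $u'$ computing $\operatorname{lct}(\mathbb P^{N-1},H')$. Normalize it by $\min\{u'(Y),u'(L)\}=1$, so that $A(u')=1+c'$. Apply Lemma 5(b) with $b=d-2$. The resulting valuation satisfies
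$$
u(x_1^{d-1})\ge(d-1)^2,\qquad u(g)\ge1+d(d-2)=(d-1)^2 .
$$
Therefore
$$
\operatorname{lct}_p(\mathbb P^N,H)\le\frac{1+c'+N(d-2)}{(d-1)^2}=\frac{N+\Phi(\varepsilon')}d. \tag{8}
$$
Thus $\varepsilon=\Phi(\varepsilon')$.

**The converse.** A hypersurface of the form in case 2 has a smooth hyperplane section, so its singular locus is finite. The proof of (8) uses only the form of the equation. If $\varepsilon'\le\varepsilon_1$, then (8) gives $\varepsilon\le\Phi(\varepsilon_1)=\varepsilon_3$. Steps 1–4 then apply in the given coordinates and yield $\varepsilon=\Phi(\varepsilon')$. ∎

## 7. Proof of Theorem B

**The values occur.** For $0\le k\le r$, put
$$
F_k=\sum_{i=1}^kx_{i-1}x_i^{d-1}+\sum_{i=k+1}^rx_i^d,\qquad H_k=\{F_k=0\}\subset\mathbb P^r .
$$
At a singular point, the derivatives with respect to $x_0,\dots,x_{k-1}$ successively force $x_1=\dots=x_k=0$. Those with respect to $x_{k+1},\dots,x_r$ force these coordinates to vanish too. So $[1:0:\dots:0]$ is the only singular point.

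In the chart $x_0=1$, the polynomial $F_k$ has weighted degree $1$ for the weights $w_i=\varepsilon_i$ when $i\le k$ and $w_i=1/d$ when $i>k$. Indeed, $\varepsilon_{i-1}+(d-1)\varepsilon_i=1$. Summing a geometric series and using (F5), we obtain
$$
\operatorname{lct}(\mathbb P^r,H_k)=\sum_{i=1}^r w_i=\frac{r+\varepsilon_k}d. \tag{9}
$$
For $N>r$, the same equation defines a hypersurface in $\mathbb P^N$ whose singular locus has codimension $r$. It has the same threshold, by Lemma 5(a) applied to the affine cone in $\mathbb A^{r+1}$.

**There are no other small values.** Suppose that $c=\operatorname{lct}(\mathbb P^N,H)=(r+\varepsilon)/d$ with $\varepsilon\le\varepsilon_{\kappa(r)}$. We must show that $\varepsilon\in\mathcal E_r$.

If $N>r$, then $cd<N$. By Lemma 1, the non-klt locus of $cH$ has positive dimension, so it meets a general hyperplane $\Pi$. Restricting a log resolution to $\Pi$ shows that $\operatorname{lct}(\Pi,H\cap\Pi)=c$. By Bertini's theorem, the singular locus of $H\cap\Pi$ has codimension $r$ in $\Pi$. We may therefore assume $N=r$, so that $H$ has finitely many singular points.

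We use induction on $r$. For $r=1$, the threshold is the reciprocal of the largest multiplicity of a point. Its two smallest values $1/d$ and $1/(d-1)$ correspond to $\varepsilon_0$ and $\varepsilon_1$. The case $r=2$ is (F8).

Let $r\ge3$. Then $\varepsilon\le\varepsilon_{\kappa(r)}\le\varepsilon_3$. By Theorem C, either $\varepsilon=0$, or $\varepsilon=\Phi(\varepsilon')$ for a hypersurface $H'\subset\mathbb P^{r-2}$ with finitely many singular points. In the second case, $\varepsilon'\le\varepsilon_{\kappa(r-2)}$ because $\Phi$ is increasing. In particular $H'$ has threshold less than $1$, so it is singular. By induction $\varepsilon'\in\mathcal E_{r-2}$. We conclude from $\mathcal E_r=\{0\}\cup\Phi(\mathcal E_{r-2})$. ∎

## 8. Proof of Theorem A

**Part 1.** By the Lefschetz theorem, $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$. So every effective $D\sim_{\mathbb Q}\mathcal O_X(1)$ is a convex combination of divisors $R/e$ with $R\in|\mathcal O_X(e)|$ prime. By (F1), it suffices to prove
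$$
\operatorname{lct}(X,R/e)\ge\frac Nd+\frac1{Nd}\qquad\text{when } e\ge2 .
$$

Put $D=R/e$ and $c=\operatorname{lct}(X,D)$. We may assume $c<1$. By (F2) and (F7), a valuation $v$ computing $c$ is centered at a closed point $p$. Normalize it by $v(D)=1$, and put $w=v(\mathfrak m_p)$. Lemma 2 gives
$$
c+w\ge\frac{N+1}d. \tag{10}
$$

The tangent hyperplane section $T$ at $p$ is prime and different from $R$. The cycle $R\cdot T$ has degree $ed$ and multiplicity at least $2\operatorname{mult}_pR$ at $p$. This gives the standard bound $\operatorname{mult}_pD\le d/2$ (compare [CPW]).

Choose general local coordinates $y_1,\dots,y_N$ at $p$. The restriction of $\frac2dD$ to the curve $y_1=\dots=y_{N-1}=0$ has multiplicity at most $1$ at $p$. By repeated use of (F3), the divisor $\frac2dD+\sum_{i<N}\operatorname{div}y_i$ is lc at $p$. Hence
$$
c\ge\frac2d+(N-1)w. \tag{11}
$$
Adding $N-1$ times (10) to (11) gives $Nc\ge(N^2+1)/d$, as required.

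**Part 2.** We have $\varepsilon_{\kappa(N)}\le\varepsilon_3<\frac1{d-1}\le\frac1N$. If either $\alpha(X)$ or $\alpha_1(X)$ is at most $(N+\varepsilon_{\kappa(N)})/d$, part 1 therefore gives $\alpha(X)=\alpha_1(X)$. By (F6), (F7) and Theorem B with $r=N$, this number is in the stated list.

It remains to realize each value. Let $\varepsilon_k\in\mathcal E_N$, and take $H_k=\{F_k=0\}\subset\mathbb P^N$ as in Section 7, with singular point $p$. Put
$$
X=\{F_k+zP=0\}\subset\mathbb P^{N+1},
$$
where $P(x_0,\dots,x_N,z)$ is a general form of degree $d-1$. By Bertini's theorem, $X$ is smooth outside $H_k$. It is smooth along $H_k\setminus\{p\}$ because $H_k$ is smooth there, and at $p$ because $P(p)\ne0$.

We claim that no hyperplane section of $X$ has multiplicity at least $3$ at a point $q\ne p$. Such a section exists only if the quadratic term of the equation of $X$ at $q$ vanishes on $T_qX$. We count conditions on $P$.

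* Suppose $z(q)\ne0$. As $P$ varies, the $2$-jet of the equation at $q$ is arbitrary. Requiring $q\in X$ and the vanishing above imposes $1+N(N+1)/2$ conditions. This exceeds the dimension $N+1$ of the set of such points.
* Suppose $q\in H_k\setminus\{p\}$. The value $P(q)$ determines $T_qX$, on which $z$ is a nonzero linear form. The quadratic term on $T_qX$ is $Q+zP_1$, where $Q$ is determined by $F_k$ and $P(q)$, and $P_1$ is the linear term of $P$ at $q$. Its vanishing determines $P_1|_{T_qX}$, so it imposes at least $N$ conditions. This exceeds $\dim H_k=N-1$.

The claim follows. By Theorem C, any hyperplane section with threshold at most $(N+\varepsilon_k)/d$ has a point of multiplicity at least $d-1\ge3$. That point must be $p$, so the section is $H_k$. By (9), $\alpha_1(X)=(N+\varepsilon_k)/d$. Part 1 gives the same value for $\alpha(X)$.

**Part 3.** By part 1, Theorem C and (F5), we have $\alpha(X)=N/d$ if and only if $X$ has a generalized Eckardt point. By part 2, the next value is $(N+\varepsilon_2)/d$, and it is attained. ∎
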